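\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.04in,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Dtwo}{D^{L_2}}
\newcommand{\Adual}{A^\bot}
\newcommand{\wh}{\widehat}
\newcommand{\paperparagraph}[1]{\paragraph{\normalfont\itshape #1}}
\title{A Short Proof That Perfect Codes Are The Exact Minimizers\\
Of Quadratic Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zabokritskiy proved that, at the length and size of a perfect code over any
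finite alphabet, a code has least total quadratic ball discrepancy if and only
if it is perfect.  The existing proofs go through the packing radii case by
case, and rely on the classification and nonexistence theorems for perfect
codes and on an identity verified by computer algebra.  We give a short proof
that needs none of these inputs.  For every alphabet size other than three, one
argument covers all radii: the three-term recurrence of the Lloyd polynomials
has nonnegative coefficients, and this makes Hermite interpolation at the Lloyd
roots produce a sharp bound.  For the ternary alphabet, an elementary
divisibility argument leaves one beta integral and one cubic polynomial, both
treated by hand.  The proof also gives the lower bound at admissible parameters
for every number of errors, without assuming that a perfect code exists.
\end{abstract}

\section{Introduction}

At its packing radius, a perfect code is spread as evenly as a code can be,
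since each ball contains one codeword.  Can another code of the same size do
worse at that radius and recover the loss at the others?  When unevenness is
measured by total quadratic ball discrepancy, it cannot.  Barg showed that
binary perfect codes are minimizers \cite[Thm.~5.4]{Barg}.  Zabokritskiy
extended this to all alphabets and proved that there are no other minimizers
\cite{Zab}.  The purpose of this paper is to give a simpler proof of the latter
theorem.

Identify the alphabet with an abelian group \(G\) of order \(q\geq2\).  Let
\(B(x,t)\) be the Hamming ball in \(G^n\) with center \(x\) and radius \(t\),
and let \(V_t\) be its size.  A code is any nonempty set \(\C\subseteq G^n\).
If it has \(N\) words, its discrepancy is
\begin{equation}
\label{eq:discrepancy}
 \Dtwo(\C)\triangleq\sum_{t=0}^n\sum_{x\in G^n}
 \left(\frac{|\C\cap B(x,t)|}{N}-\frac{V_t}{q^n}\right)^2 .
\end{equation}
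The code is perfect if, for some \(e\in\{1,\ldots,n\}\), the balls of radius
\(e\) around its words partition \(G^n\).  Then \(NV_e=q^n\), so the size
determines the packing radius \(e\).

\paperparagraph{Earlier proofs}
The proof in \cite{Zab} expresses \eqref{eq:discrepancy} through a spectral
weight \(W\), represents \(W\) by an integral, and then divides according to
\(e\).  For \(e=1\) it uses a supporting line, whose slope for \(q=3\) is
controlled by a creative-telescoping identity checked by computer algebra.  For
\(e=2\) it combines Stolarsky's invariance principle, a quadrature formula, and
results of Cohn and Zhao, with separate arguments for \(q=2,3\).  For
\(e\geq3\) it invokes the classification over prime-power alphabets
\cite{Tie,ZL} and the nonexistence theorems over the remaining alphabets
\cite{Reu,Best,Hong}, and then treats the binary Golay and repetition codes
individually.  Grishin and Zabokritskiy \cite{GZ} obtain the theorem again from
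stability estimates, using the same cases and the same classification results.
An argument for \(e\geq3\) that avoids those results is posed as an open
problem in \cite[Sec.~7]{Zab}.

\paperparagraph{Energy bounds and interpolation}
We keep the spectral formula and the integral from \cite{Barg,Zab}, and reprove
both.  The general method is the linear programming bound of Delsarte and Yudin
\cite{Del,Yud}, developed for energies in Hamming spaces in \cite{AB,CZ,BDHSS}.
Interpolating to second order at the roots of an orthogonal polynomial, and
proving that the interpolant is positive definite, is the strategy of Cohn and
Kumar \cite{CK}.  Proposition~\ref{prop:series} below is a discrete counterpart
of their construction, and the basis in its proof reflects their product rule
for conductive polynomials.  We do not need their theorem on partial products
of root factors, because an induction on powers takes its place.  In the
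ternary case we interpolate at pairs of consecutive integers, as Cohn and Zhao
do \cite{CZ}, and we use the product of the Lloyd roots in the manner of van
Lint and Tiet\"av\"ainen \cite{vL,Tie}.

\paperparagraph{Our contributions}
\begin{itemize}
\item A single argument treats \(q=2\) and all \(q\geq4\), at every packing
radius.  It does not distinguish the Hamming, binary Golay, and repetition
codes from each other or from hypothetical perfect codes.
\item The ternary case is proved by hand.  In particular, the computer-algebra
identity is replaced by one summation by parts.
\item The one- and two-error benchmarks of \cite{Zab} are recovered and
extended to any number of errors.
\end{itemize}
Apart from elementary facts, we use only Fourier analysis on a finite abelian
group and the remainder formula for polynomial interpolation.

\paperparagraph{Organization}
The theorems are stated in Section~\ref{sec:main}, and
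Section~\ref{sec:reduction} reduces them to finding polynomial minorants.  These
are constructed for \(q\neq3\) in Section~\ref{sec:general} and for \(q=3\) in
Section~\ref{sec:ternary}.  Two short appendices contain the ternary arithmetic.

\section{Main results and notation}
\label{sec:main}

\begin{theorem}[Characterization of the minimizers \cite{Zab}]
\label{thm:main}
Let \(\Pc\subseteq G^n\) be a perfect code and let \(\C\subseteq G^n\) have the
same size.  Then \(\Dtwo(\C)\geq\Dtwo(\Pc)\), with equality exactly when \(\C\)
is perfect.
\end{theorem}

We deduce this from a bound that depends only on the parameters.

\subsection{Fourier notation and Lloyd polynomials}

Put \([n]\triangleq\{1,\ldots,n\}\).  The weight \(\wt(\chi)\) of a character
\(\chi\) of \(G^n\) is the number of coordinates on which it is nontrivial, and
\(\wh f(\chi)\triangleq\sum_xf(x)\overline{\chi(x)}\).  A code \(\C\) of size
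\(N\) has the distance and dual distributions
\[
 A_i\triangleq\frac1N\bigl|\{(c,c')\in\C^2:d(c,c')=i\}\bigr|,
 \qquad
 \Adual_w\triangleq\frac1{N^2}\sum_{\wt(\chi)=w}|\wh{\one_\C}(\chi)|^2 .
\]
Both are nonnegative, and \(A_0=\Adual_0=1\).

The Lloyd polynomials \(L_t\) are defined by the formal power series
\begin{equation}
\label{eq:gen}
 \sum_{t\geq0}L_t(w)z^t\triangleq(1+(q-1)z)^{n-w}(1-z)^{w-1}.
\end{equation}
If \(\wt(\chi)=w\), then \(\sum_x\overline{\chi(x)}z^{d(x,0)}\) factors over the
coordinates as \((1+(q-1)z)^{n-w}(1-z)^w\).  Division by \(1-z\) forms partial
sums, so
\begin{equation}
\label{eq:ball}
 \wh{\one_{B(0,t)}}(\chi)=L_t(\wt(\chi)),\qquad L_t(0)=V_t.
\end{equation}
We have \(L_0=1\), and we write
\[
 Y(w)\triangleq L_1(w)=1+(q-1)n-qw.
\]
The series \(S(z)\) in \eqref{eq:gen} satisfies
\((1+(q-1)z)(1-z)S'=(Y-(q-1)(n-1)z)S\).  Comparing coefficients gives the
classical recurrence
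\begin{equation}
\label{eq:rec}
 YL_t=(t+1)L_{t+1}+(q-2)t\,L_t+(q-1)(n-t)L_{t-1},\qquad L_{-1}\triangleq0.
\end{equation}
In particular, \(L_t\) has degree \(t\) and leading coefficient \((-q)^t/t!\).

\subsection{A benchmark for any number of errors}

Call \((q,n,e)\) \emph{admissible} if \(e\geq1\), \(n\geq2e+1\), the number
\(N\triangleq q^n/V_e\) is an integer, and \(L_e\) has \(e\) distinct roots in
\([n]\).  Let \(R\) be the set of these roots.  Since \(L_0,\ldots,L_{e-1}\)
form a basis of the polynomials of degree less than \(e\), there are unique real
numbers \(b_\rho\), \(\rho\in R\), such that
\begin{equation}
\label{eq:masses}
 \sum_{\rho\in R}b_\rho L_j(\rho)=V_e-V_j\qquad(0\leq j<e).
\end{equation}
The spectral weight is
\[
 W(w)\triangleq\sum_{t=0}^{n-1}L_t(w)^2,\qquad w\in[n].
\]

\begin{theorem}[Benchmark at every radius]
\label{thm:benchmark}
If \((q,n,e)\) is admissible and \(\C\subseteq G^n\) has size \(q^n/V_e\), then
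\[
 \Dtwo(\C)\geq\frac1{q^n}\sum_{\rho\in R}b_\rho W(\rho),
\]
with equality exactly when \(\C\) is perfect.
\end{theorem}

\begin{remark}
The equations \eqref{eq:masses} for \(j=0,1\) amount to \(\sum b_\rho=V_e-1\)
and \(\sum\rho b_\rho=V_e(q-1)n/q\), so for \(e=1,2\) these are the benchmarks
of \cite{Zab}.  Our condition \(n\geq2e+1\) omits only the trivial case
\(n=e=1\) of those results.  Indeed, for \(n=2\) the root of \(L_1\) is
\(2-1/q\), and for \(n=3,4\) the squared difference of the roots of \(L_2\) is
\(1+4(q-1)(n-2)/q^2\in(1,3]\).
\end{remark}

\section{Spectral reduction}
\label{sec:reduction}

We first recall two known facts, with proofs.  The first is from
\cite{Barg,Zab}, and the second from \cite{Llo,Len,Del}.

\begin{lemma}[Spectral formula]
\label{lem:spectral}
Every code satisfies \(\Dtwo(\C)=q^{-n}\sum_{w=1}^n\Adual_wW(w)\).  Moreover,
\begin{equation}
\label{eq:integral}
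 W(w)=\frac1\pi\int_0^\pi\alpha^{n-w}\beta^{w-1}\,d\theta
     =\frac1\pi\int_0^\pi\kappa\exp\bigl(\tau Y(w)\bigr)\,d\theta
 \qquad(w\in[n]),
\end{equation}
where \(\alpha,\beta,\kappa,\tau\) are the following functions of
\(\theta\in(0,\pi)\):
\begin{align*}
 \alpha&\triangleq1+(q-1)^2+2(q-1)\cos\theta,&
 \beta&\triangleq2-2\cos\theta,\\
 \kappa&\triangleq(\alpha\beta^{q-1})^{(n-1)/q},&
 \tau&\triangleq q^{-1}\log(\alpha/\beta).
\end{align*}
\end{lemma}

\begin{proof}
As a function of \(x\), the bracket in \eqref{eq:discrepancy} has mean zero, and
its transform at a nontrivial \(\chi\) is
\(N^{-1}\wh{\one_\C}(\chi)L_t(\wt(\chi))\).  For \(w\in[n]\), the series
\eqref{eq:gen} is a polynomial of degree \(n-1\), so \(L_n(w)=0\).  Parseval's
identity on \(G^n\) now gives the first claim.  Next, \(W(w)\) is the sum of the
squared coefficients of that polynomial, hence the mean of its squared modulus
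on the unit circle.  This is the first integral.  The second follows from
\(q(n-w)=n-1+Y\) and \(q(w-1)=(q-1)(n-1)-Y\).
\end{proof}

\begin{lemma}[Lloyd's theorem]
\label{lem:lloyd}
Let \(\Pc\) be a perfect code with packing radius \(e\) and at least two words.
Then \((q,n,e)\) is admissible, and \(\Adual_w(\Pc)=0\) for
\(w\in[n]\setminus R\).
\end{lemma}

\begin{proof}
Distinct codewords are at distance at least \(2e+1\), so \(n\geq2e+1\); also
\(|\Pc|V_e=q^n\).  Transforming \(\one_\Pc*\one_{B(0,e)}=1\) shows that \(L_e\)
vanishes on \(U\triangleq\{w\in[n]:\Adual_w(\Pc)>0\}\).  It remains to prove
\(|U|\geq e\).  Otherwise, write
\(\prod_{u\in U}(w-u)=\sum_{t<e}a_tL_t(w)\) and put
\(g\triangleq\sum_{t<e}a_t\one_{B(0,t)}\neq0\).  The transform of \(\one_\Pc*g\)
vanishes at all nontrivial characters, so \(\one_\Pc*g\) is constant.  On the
ball of radius \(e\) around a codeword \(c\), however, it equals \(g(x-c)\),
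which is zero at distance \(e\) from \(c\) and nonzero somewhere closer.  This
is a contradiction.
\end{proof}

For the proof of Theorem~\ref{thm:benchmark}, fix admissible parameters and a
code \(\C\) of size \(N=q^n/V_e\).  For a real function \(F\) on \([n]\), define
the \emph{excess}
\[
 \Ex(F)\triangleq\sum_{w=1}^n\Adual_wF(w)-\sum_{\rho\in R}b_\rho F(\rho).
\]
It is linear in \(F\).  By Lemma~\ref{lem:spectral}, we must show that
\(\Ex(W)\) is zero when \(\C\) is perfect and positive otherwise.

The \emph{kernel} of a polynomial \(h=\sum_{t=0}^{2e}a_tL_t\) is the function
\(\check h\triangleq\sum_ta_t\one_{B(0,t)}\).  Its value at distance \(i\) from
the origin is
\[
 \check h(i)=\sum_{t\geq i}a_t.
\]
By \eqref{eq:ball}, \(\check h\) is the inverse Fourier transform of
\(\chi\mapsto h(\wt(\chi))\).  Hence, for \(0\leq j\leq e\),
\begin{equation}
\label{eq:product}
 \text{the kernel of }L_eL_j\text{ is }\one_{B(0,e)}*\one_{B(0,j)}:\
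 x\longmapsto|B(0,e)\cap B(x,j)|.
\end{equation}
A \emph{certificate} for \(F\) is a polynomial \(h\) of degree at most \(2e\)
such that
\[
 h\leq F\ \text{on }[n],\qquad h=F\ \text{on }R,\qquad
 \check h(i)>0\ \text{for }1\leq i\leq2e.
\]

\begin{proposition}[Certificate criterion]
\label{prop:criterion}
If \(F\) has a certificate, then \(\Ex(F)=0\) when \(\C\) is perfect, and
\(\Ex(F)>0\) otherwise.
\end{proposition}

\begin{proof}
Every polynomial \(h\) of degree at most \(2e\) satisfies
\[
 h(0)+\sum_{w=1}^n\Adual_wh(w)=V_e\sum_{i=0}^{2e}A_i\check h(i),
 \qquad
 h(0)+\sum_{\rho\in R}b_\rho h(\rho)=V_e\check h(0).
\]
The first identity is Fourier inversion applied to
\(\sum_{c,c'\in\C}\check h(c-c')\).  We check the second on a basis.  For
\(h=L_j\) with \(j<e\), it is \eqref{eq:masses}.  For \(h=L_eL_j\) with
\(j\leq e\), both sides equal \(V_eV_j\), by \eqref{eq:ball} and
\eqref{eq:product}.

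Now let \(h\) be a certificate for \(F\).  Subtracting the two identities and
using \(h=F\) on \(R\), we get
\[
 \Ex(F)=\sum_{w=1}^n\Adual_w\bigl(F(w)-h(w)\bigr)
        +V_e\sum_{i=1}^{2e}A_i\check h(i).
\]
All terms are nonnegative.  If \(\C\) is perfect, the first sum vanishes by
Lemma~\ref{lem:lloyd}, and the second because \(A_1=\cdots=A_{2e}=0\).  If \(\C\)
is not perfect, then two of its balls of radius \(e\) meet, because
\(NV_e=q^n\).  Thus \(A_i>0\) for some \(1\leq i\leq2e\), and the second sum is
positive.
\end{proof}

\section{Alphabets of size other than three}
\label{sec:general}

We use the standard remainder formula for interpolation; see, for example,
\cite[Lemma~2.1]{CK}.  Let \(F\) be smooth on \(\mathbb R\), and let \(\Pi\) be
a monic polynomial of degree \(2e\) with only real roots.  Let \(H\) be the
polynomial of degree less than \(2e\) that agrees with \(F\) at these roots,
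counted with multiplicity.  Then for each real \(w\) there is a real \(\xi\)
with
\begin{equation}
\label{eq:remainder}
 F(w)-H(w)=\frac{F^{(2e)}(\xi)}{(2e)!}\,\Pi(w).
\end{equation}
The next proposition is the main step.

\begin{proposition}[Power series with nonnegative coefficients]
\label{prop:series}
Let \(f(y)=\sum_{k\geq0}f_ky^k\) converge on \(\mathbb R\), with all
\(f_k\geq0\) and with \(f^{(2e)}>0\) on \(\mathbb R\).  Then
\(F(w)\triangleq f(Y(w))\) has a certificate.
\end{proposition}

\begin{proof}
Let \(\mathcal K\) be the cone of nonnegative combinations of
\[
 L_0,\ L_1,\ \ldots,\ L_{e-1},\qquad L_eL_0,\ L_eL_1,\ \ldots,\ L_eL_{e-1}.
\]
These polynomials have degrees \(0,1,\ldots,2e-1\), so \(\mathcal K\) is a closed
cone in the space of polynomials of degree less than \(2e\).  By
\eqref{eq:product}, all its members have nonnegative kernels.

Multiplication by \(Y\), followed by reduction modulo \(L_e^2\), maps
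\(\mathcal K\) into itself.  Indeed, for \(j<e\), the recurrence \eqref{eq:rec}
writes \(YL_j\) as a nonnegative combination of \(L_0,\ldots,L_e\), and
\(L_e=L_eL_0\) is on the list.  It likewise writes \(YL_eL_j\) as a nonnegative
combination of \(L_eL_0,\ldots,L_eL_e\), and the last of these reduces to zero.
Since \(1\in\mathcal K\), the remainder \(H_k\) of \(Y^k\) modulo \(L_e^2\) lies
in \(\mathcal K\) for every \(k\geq0\).

Let \(H\) be the polynomial of degree less than \(2e\) with \(H=F\) and
\(H'=F'\) on \(R\).  The corresponding interpolant of \(Y^k\) is \(H_k\).  An
interpolant depends linearly on its \(2e\) prescribed values, and power series
may be differentiated termwise, so \(H=\sum_kf_kH_k\in\mathcal K\).  Thus
\(\check H\geq0\).

Since \(F^{(2e)}=q^{2e}f^{(2e)}(Y)>0\), formula \eqref{eq:remainder} with
\(\Pi(w)=\prod_{\rho\in R}(w-\rho)^2\) gives \(H<F\) on the finite set
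\([n]\setminus R\).  By \eqref{eq:product}, the kernel of \(L_e^2\) is positive
at every distance up to \(2e\).  Hence \(H+\varepsilon L_e^2\) is a certificate
for all sufficiently small \(\varepsilon>0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:benchmark} for \(q\neq3\)]
If \(q\geq4\), then \(\alpha>(q-2)^2\geq4>\beta\) on \((0,\pi)\), so \(\tau>0\);
put \(f_\theta(y)\triangleq\kappa\exp(\tau y)\).  If \(q=2\), the substitution
\(\theta\mapsto\pi-\theta\) exchanges \(\alpha\) and \(\beta\), so it preserves
\(\kappa\) and changes the sign of \(\tau\); put
\(f_\theta(y)\triangleq\kappa\cosh(\tau y)\), and note that \(\tau\neq0\) unless
\(\theta=\pi/2\).  In both cases \eqref{eq:integral} gives
\[
 \Ex(W)=\frac1\pi\int_0^\pi\Ex(f_\theta\circ Y)\,d\theta,
\]
and Proposition~\ref{prop:series} applies to \(f_\theta\) for every
\(\theta\neq\pi/2\).  For all these \(\theta\), Proposition~\ref{prop:criterion}
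shows that the integrand is zero if \(\C\) is perfect and positive if it is not.
\end{proof}

\section{The ternary alphabet}
\label{sec:ternary}

For \(q=3\), the exponent \(\tau\) takes both signs, and the binary symmetry is
not available.  We therefore construct a certificate for \(W\) itself.  The
following lemma limits the parameters to be considered.  It is the ternary case
of the classical parameter classification \cite{Tie,ZL}, and
Appendix~\ref{app:parameters} gives a complete elementary proof.

\begin{lemma}[Admissible ternary parameters]
\label{lem:parameters}
If \((3,n,e)\) is admissible, then either \(e=1\), \(n=3r+1\), and
\(R=\{2r+1\}\) for an integer \(r\geq1\), or \(e=2\), \(n=11\), and
\(R=\{6,9\}\).
\end{lemma}

The next inequality is the one obtained by creative telescoping in \cite{Zab}.
We start from the same beta-integral expansion and sum it by parts.

\begin{lemma}[Ternary slope]
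\label{lem:slope}
If \(q=3\) and \(n=3r+1\) with \(r\geq1\), then \(W(2r)>W(2r+1)\).
\end{lemma}

\begin{proof}
Put \(u=\cos^2(\theta/2)\) in \eqref{eq:integral}.  Then \(\alpha=1+8u\),
\(\beta=4(1-u)\), and \(\alpha-\beta=3(4u-1)\), so
\(W(2r)-W(2r+1)=3\cdot4^{2r-1}I/\pi\), where
\[
 I\triangleq\int_0^1(1+8u)^r(4u-1)\,u^{-1/2}(1-u)^{2r-3/2}\,du.
\]
Define
\[
 c_j\triangleq\binom rj8^j\int_0^1u^{j-1/2}(1-u)^{2r-3/2}\,du,
\]
so that \(c_0,\ldots,c_r>0\) and \(c_{r+1}=0\).  An extra factor \(u\) multiplies
this beta integral by \((j+\frac12)/(2r+j)\).  Therefore
\[
 I=\sum_{j=0}^r\frac{3j+2-2r}{2r+j}\,c_j,
 \qquad
 (j+1)c_{j+1}=\frac{4(r-j)(2j+1)}{2r+j}\,c_j.
\]
In particular \(c_1=2c_0\).  Because
\[
 3j(3j+2-2r)=(j+2)(2r+j)-4(r-j)(2j+1),
\]
the term of \(I\) with index \(j\geq1\) equals
\(\bigl((j+2)c_j-(j+1)c_{j+1}\bigr)/(3j)\).  Collecting the coefficient of each
\(c_j\) gives
\[
 I=\frac{r+1}{r}\,c_0+\sum_{j=2}^r\frac{j-2}{3j(j-1)}\,c_j>0.\qedhere
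\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:benchmark} for \(q=3\)]
In the two cases of Lemma~\ref{lem:parameters}, let \(T\triangleq\{2r,2r+1\}\)
and \(T\triangleq\{6,7,8,9\}\), respectively.  Thus \(T\) consists of \(2e\)
consecutive integers and contains \(R\), and
\(\Pi(w)\triangleq\prod_{s\in T}(w-s)\) is positive at every integer outside
\(T\).  Let \(H\) be the polynomial of degree less than \(2e\) that equals \(W\)
on \(T\).

Except at the one value of \(\theta\) where \(\tau=0\), the function
\(w\mapsto\kappa\exp(\tau Y(w))\) has a positive derivative of order \(2e\).  By
\eqref{eq:remainder}, it strictly exceeds its interpolant on \(T\) at each point
of \([n]\setminus T\).  Interpolation on \(T\) commutes with the integral
\eqref{eq:integral}, so \(H<W\) on \([n]\setminus T\).

Next, \(\check H(i)>0\) for \(1\leq i<2e\).  For \(e=1\) this follows from
Lemma~\ref{lem:slope}, since
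\[
 H=W(2r+1)+\tfrac13\bigl(W(2r)-W(2r+1)\bigr)L_1.
\]
For \(e=2\), the four values of \(W\) in Appendix~\ref{app:values} give
\begin{equation}
\label{eq:cubic}
 H=30846-70L_1+1214L_2+2L_3,
\end{equation}
whence \((\check H(1),\check H(2),\check H(3))=(1146,1216,2)\).  Finally,
\(\check H(2e)=0\), while \(\check\Pi(2e)=(2e)!/3^{2e}>0\) by comparison of
leading coefficients.  So \(H+\varepsilon\Pi\) is a certificate for \(W\) when
\(\varepsilon>0\) is small, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All one-word codes are perfect and are translates of each other, which settles
the case \(|\Pc|=1\).  Otherwise the parameters of \(\Pc\) are admissible by
Lemma~\ref{lem:lloyd}.  Theorem~\ref{thm:benchmark}, applied to \(\Pc\), shows
that the benchmark equals \(\Dtwo(\Pc)\).  Applied to \(\C\), it gives the
inequality and its equality case.
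\end{proof}

\section{Conclusions and open problems}

For \(q\neq3\), perfect codes minimize the discrepancy for two reasons.  The
spectral weight is a mixture of power series in \(Y\) with nonnegative
coefficients, and multiplication by \(Y\) modulo \(L_e^2\) preserves a cone of
polynomials with nonnegative kernels.  Neither fact depends on which perfect
codes exist.  Two questions remain.

\begin{enumerate}
\item \emph{Can the ternary alphabet be included in the same argument?}
Our proof for \(q=3\) still determines the admissible parameters first.  A
uniform proof would have to control the part of \eqref{eq:integral} where
\(\tau<0\).

\item \emph{How large can the perturbation be?}
We needed only some \(\varepsilon>0\), and we have not recovered the explicit
stability constants of \cite{GZ}.  Can the remainder \eqref{eq:remainder} be
estimated well enough to match them?
\end{enumerate}

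\appendix

\section{The admissible ternary parameters}
\label{app:parameters}

\begin{proof}[Proof of Lemma~\ref{lem:parameters}]
The root of \(L_1\) is \((2n+1)/3\), which settles \(e=1\).  Let \(e\geq2\).
Evaluate \(L_e(w)=(3^e/e!)\prod_{\rho\in R}(\rho-w)\) at \(w=0\) and at \(w=1\),
where \eqref{eq:gen} gives \(L_e(1)=2^e\binom{n-1}e\).  We obtain
\begin{equation}
\label{eq:root-products}
 3^e\prod_{\rho\in R}\rho=e!\,V_e,
 \qquad
 3^e\prod_{\rho\in R}(\rho-1)=2^e(n-1)(n-2)\cdots(n-e).
\end{equation}

\emph{The length exceeds \(9(e-1)\).}
Let \(\nu\) be the \(3\)-adic valuation, and choose \(k\in[e]\) with
\(\nu(n-k)\) largest.  For the other \(i\in[e]\) we have
\(\nu(n-i)\leq\nu(i-k)\), and \(\prod_{i\neq k}|i-k|=(k-1)!\,(e-k)!\) divides
\((e-1)!\).  The second identity in \eqref{eq:root-products} and Legendre's
formula give
\[
 e\leq\nu(n-k)+\nu\bigl((e-1)!\bigr)\leq\nu(n-k)+\frac{e-2}2.
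\]
With \(s\triangleq\lceil e/2\rceil\), it follows that
\(n>3^{s+1}\geq9(2s-1)\geq9(e-1)\).

\emph{Every root exceeds \(n/3\).}
Let \(w\leq n/3\), so that \(Y(w)>n\), and put \(p_t\triangleq t!\,L_t(w)\).  We
claim that \(p_{t+1}\geq\frac12(n-t)p_t>0\) for \(0\leq t<e\).  This is clear for
\(t=0\).  For \(t\geq1\), the induction hypothesis gives
\((n-t)p_{t-1}\leq2p_t\), and then \eqref{eq:rec} and \(n>9t\) give
\[
 p_{t+1}=(Y(w)-t)p_t-2t(n-t)p_{t-1}\geq(n-5t)p_t\geq\tfrac12(n-t)p_t.
\]
Thus \(L_e(w)>0\).

\emph{Only the Golay parameters remain.}
All roots lie in \((n/3,n]\), so no two of them differ by a factor that is a
power of \(3\).  Removing all factors \(3\) from the roots therefore leaves
\(e\) distinct positive integers, whose product is at least \(e!\).  Since
\(V_e\) divides \(3^n\), the first identity in \eqref{eq:root-products} shows
that this product is \(e!\) with its factors \(3\) removed.  Hence \(3\nmid e!\),
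so \(e=2\), and the two integers are \(1\) and \(2\).  The roots
\(\rho_1<\rho_2\) then have ratio \(2\) or \(3/2\); that is, they are \((d,2d)\)
or \((2d,3d)\), where \(d\triangleq\rho_2-\rho_1\).

By \eqref{eq:rec}, \(2L_2=Y^2-Y-2(n-1)\) with \(Y=2n+1-3w\).  Therefore
\(3(\rho_1+\rho_2)=4n+1\) and \(9d^2=8n-7\), and so
\(3d^2=2(\rho_1+\rho_2)-3\).  The pair \((d,2d)\) gives \(d=1\) and \(n=2\),
contrary to \(n\geq5\).  The pair \((2d,3d)\) gives \(d=3\), \(n=11\), and
\(R=\{6,9\}\).
\end{proof}

\section{The ternary Golay cubic}
\label{app:values}

For \(q=3\) and \(n=11\), row \(w\) below lists the coefficients of
\((1+2z)^{11-w}(1-z)^{w-1}\), followed by the sum of their squares.  Each row
can also be generated from \eqref{eq:rec}.
\[
\begin{array}{c|rrrrrrrrrrr|r}
w&L_0&L_1&L_2&L_3&L_4&L_5&L_6&L_7&L_8&L_9&L_{10}&W\\ \hline
6&1&5&0&-30&-15&81&30&-120&0&80&-32&30436\\
7&1&2&-9&-12&39&18&-87&24&72&-64&16&19756\\
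8&1&-1&-9&15&21&-63&21&69&-90&44&-8&20020\\
9&1&-4&0&24&-42&0&84&-120&81&-28&4&31174
\end{array}
\]
Substituting the columns \(L_1,L_2,L_3\) into the right-hand side of
\eqref{eq:cubic} returns the column \(W\), which proves \eqref{eq:cubic}.

\end{document}
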